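\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{times}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newtheoremstyle{restate}{}{}{\itshape}{}{\bfseries}{~(restated).}{.5em}{\thmnote{#3}}
\theoremstyle{restate}
\newtheorem*{restate}{}

\newcommand{\lin}{\textrm{lin-skt}}
\newcommand{\WRMM}{word~RAM$^{\text{MM}}$}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\tilde{O}}

\begin{document}
\title{A Simpler Proof of Fast Update Time for Turnstile Streaming Algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Alman and Yu (SODA'20) showed that $O(\log n)$ independent \texttt{Count} or \texttt{CountMin} sketches with a constant number of buckets can be maintained in $O(\log n)$ words with worst-case update time $O(\log^{0.582} n)$ on a standard word RAM.
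Here $0.582\approx 2\omega/3-1$, and $\omega$ is the matrix multiplication exponent.
With arbitrary word operations their exponent drops to $\omega/2-1+o(1)$.

We give a simpler proof of their theorem, for the same class of sketches and in both models.
Its core is the textbook recursion for fast matrix multiplication, run with several subproblems side by side so that every machine word stays full.
On the standard word RAM the recursion ends in products of scalars, and no special base case is needed.
The simpler algorithm is also faster: its update time on that machine is $\log^{\omega-2+o(1)} n$.
\end{abstract}

\section{Introduction}

A turnstile stream describes a vector $\nu\in\Z^n$ by a sequence of updates $(u,\Delta)$, each of which adds $\Delta$ to the coordinate $\nu_u$.
As usual, all coordinates stay bounded by $\mathrm{poly}(n)$.
Many streaming algorithms, including the \texttt{Count} sketch~\cite{AMS99,CCF04} and the \texttt{CountMin} sketch~\cite{CM05}, summarize $\nu$ as follows.
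They draw $T$ independent hash functions $h_1,\dots,h_T$ from a $c$-wise independent family that maps $[n]$ to $k$ buckets, and they keep the $kT$ counters
\[
	C_{j,b}=\sum_{u:\,h_j(u)=b}\nu_u .
\]
Following~\cite{AY20}, we call this sketch $\lin(k,c,T)$, and we leave the choice of the family to the algorithm.

A failure probability of $1/\mathrm{poly}(n)$ typically calls for $T=\Theta(\log n)$, and then each update changes $\Theta(\log n)$ counters.
Larsen, Nelson and Nguy\^{e}n~\cite{LNN15} proved update time lower bounds for algorithms whose memory accesses are non-adaptive.
Alman and Yu~\cite{AY20} got around these bounds by collecting updates in a buffer and applying them together with fast matrix multiplication.
To our knowledge, theirs is the only proof of their result in the literature.

\subsection{Our results}

We prove the following form of the main theorem of~\cite{AY20}.
The extra query time is the time needed to bring all counters up to date, after which the query algorithm of the sketch is run unchanged.

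\newcommand{\thmmain}{
	Let $c$ be a constant, let $T=O(\log n)$, and let $k<\log^{o(1)} n$ be a power of two.
	Every problem with a $\lin(k,c,T)$ solution can be solved on a standard word RAM with word size $w=\Theta(\log n)$ with
	\begin{itemize}
		\item $O(k\log n)$ words of space,
		\item worst-case update time $\log^{\omega-2+o(1)} n=O(\log^{0.373} n)$, and
		\item additive extra query time $\log^{\omega-1+o(1)} n=O(\log^{1.373} n)$.
	\end{itemize}
	With arbitrary word operations, and already on the \WRMM{} of Section~\ref{sec_model}, the two time bounds become $\log^{\omega/2-1+o(1)} n=O(\log^{0.187} n)$ and $\log^{\omega/2+o(1)} n=O(\log^{1.187} n)$.
}
\begin{theorem}\label{thm_main}
	\thmmain
\end{theorem}

This contains Theorem~1 of~\cite{AY20}.
The space bound and the bounds for arbitrary operations are the same as there.
On the standard word RAM their exponents are $2\omega/3-1$ and $2\omega/3$, which are larger than ours because $\omega<3$.
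The numerical values above use $\omega<2.373$~\cite{LG14}, as theirs do.
With the recent bound $\omega\le 9/4$~\cite{Ope26,DLSW26}, the update exponent on the standard word RAM is $1/2+o(1)$ for their algorithm and $1/4+o(1)$ for ours.
We do not treat their second theorem, which trades update time for query time.

\subsection{Our technique}

We keep the outer reduction of~\cite{AY20}.
Updates are buffered $w$ at a time, and a hash value is an inner product with a random seed.
Hashing a batch and adding it to the counters then both amount to multiplying $0/1$ matrices of side about $w$.
The difficulty is to multiply such matrices quickly in $O(w)$ words.

A fast matrix multiplication algorithm cuts its inputs into $q\times q$ blocks and forms $r\approx q^\omega$ smaller products.
If a row of the input fills one word, then a row of a block fills only a $1/q$ fraction of a word, and the waste grows at each level.
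Alman and Yu stop the recursion at matrices of side about $w^{1/3}$, which they encode as integers so that one integer multiplication reveals all the required inner products.
They rearrange their data with a general bit permutation algorithm of Brodnik, Miltersen and Munro~\cite{BMM97}.

We instead fill the unused part of each word with other subproblems.
A block is $q$ times narrower than its parent, so exactly $q$ subproblems fit in the columns that the parent occupied.
For example, suppose $q=2$ and two matrices $A,B$ already lie side by side.
If $A',A''$ and $B',B''$ are the operands of their first two subproblems, then the first recursive call receives
\[
	\left[\begin{array}{cc|cc} A_{00}&A_{01}&B_{00}&B_{01}\\ A_{10}&A_{11}&B_{10}&B_{11}\end{array}\right]
	\quad\longmapsto\quad
	\left[\begin{array}{c|c|c|c} A'&A''&B'&B''\end{array}\right].
\]
The number of rows shrinks by a factor of $q$, the width stays the same, and each row is still one word.
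There are $r/q$ recursive calls instead of $r$, so the exponent is $\omega-1$.
All data movement is by shifts and masks, and the space used by the successive levels forms a geometric series.
Stopping the same recursion halfway gives the exponent $\omega/2$ for the stronger model.

The proof thus needs neither the packed base case nor the general permutation algorithm.
We also dispense with the field $\F_{2^w}$ and fast polynomial division, since the hash family works equally well with unreduced polynomials.
The only outside fact we use is the description of $\omega$ by bilinear identities (Proposition~\ref{prop_rank}).

Running sibling subproblems together is a familiar idea in parallel computing.
Ballard et al.~\cite{BDHLS12} mix breadth-first and depth-first steps in Strassen's algorithm, Karppa and Kaski~\cite{KK19} do so for bit matrices on vector hardware, and Ahmad et al.~\cite{ACD20} describe a schedule that runs a fixed number of children at a time.
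Our observation is that running exactly $q$ children at a time preserves the layout of one row per word.

\subsection{Organization}

Section~\ref{sec_prelim} fixes the model and proves two standard facts about words.
Section~\ref{sec_batch} reduces worst-case update time to processing a batch, and Section~\ref{sec_stream} reduces a batch to matrix multiplication.
Section~\ref{sec_mm} gives the multiplication algorithm.

\section{Preliminaries}\label{sec_prelim}

\subsection{Notation}

The notation $\tO(\cdot)$ hides powers of $\log w$.
We write $\wedge$ and $\oplus$ for bitwise AND and XOR, and we number bits from $0$, starting with the least significant.
The exponent $\omega$ is taken over $\Q$, where all the bounds quoted above hold.
We assume that $n$ is large and, by ignoring some bits of each word, that $w$ is a power of two.

\subsection{Model of Computation}\label{sec_model}

The standard word RAM performs arithmetic, bitwise operations and shifts in constant time on words, and hence on $O(w)$-bit integers.
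The \WRMM{} of~\cite{AY20} can in addition multiply two integer matrices that each fit in a word.
We apply this operation only to matrices stored row by row whose product fits in the same format.
Every mask below is periodic, and can be built in $\tO(1)$ time by repeated doubling.

Let $f=\tO(1)$ be a divisor of $w$.
We regard an integer as a sequence of $f$-bit \emph{fields}.
Let $\mu=1+2^f+2^{2f}+\cdots$, continued to whatever length $O(w)$ is needed.
For a nonnegative integer $x$ and $0\le a<f$, put
\[
	x^{(a)}=\lfloor x/2^a\rfloor\wedge\mu .
\]
Field $t$ of $x^{(a)}$ holds bit $a+ft$ of $x$, so $x=\sum_{a<f}2^a x^{(a)}$.

\begin{proposition}[bit-slicing~\cite{Bih97}]\label{prop_fields}
	For $P<2^f$, addition, multiplication and reduction modulo $P$ can be applied to all fields of a word, or of a pair of words, in $\tO(1)$ time.
\end{proposition}
\begin{proof}
	On one field, each operation has a schoolbook Boolean circuit with $f^{O(1)}$ gates.
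	Feed the word $x^{(a)}$ to the wire for bit $a$ of the input $x$, evaluate each gate by a bitwise operation, and shift the outputs into place.
\end{proof}

\begin{proposition}[transposition~\cite{Ekl72}]\label{prop_transpose}
	Let $s$ divide $w$, and view $s$ words as an $s\times s$ array of $(w/s)$-bit segments.
	The array can be transposed in place in $\tO(s)$ time.
\end{proposition}
\begin{proof}
	For each $e=1,2,4,\dots,s/2$, swap segment $i+e$ of word $j$ with segment $i$ of word $j+e$, for all $0\le i,j<s$ with $i\wedge e=j\wedge e=0$.
	This takes $O(1)$ shifts, masks and XORs for each $j$.
	Each round exchanges one binary digit of the word index with the same digit of the segment index.
\end{proof}

\section{Reduction to Batch Updates}\label{sec_batch}

The following use of global rebuilding~\cite{Ove83} is due to Alman and Yu.
We include its proof.

\begin{proposition}\label{prop_batch}
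	If $w$ updates can be applied to the counters in $t\ge w$ steps and $O(kw)$ words, then the sketch can be maintained in $O(kw)$ words with worst-case update time $O(t/w)$ and extra query time $O(t)$.
\end{proposition}
\begin{proof}
	Keep two buffers of $w$ updates.
	One is being filled, while a background job applies the other to the counters.
	On each update, append it to the first buffer and advance the job by $\lceil t/w\rceil$ steps.
	When that buffer is full, the job has finished, so we swap the buffers and start a new job.
	On a query, finish the job, pad the partly filled buffer with updates having $\Delta=0$, and apply and empty it.
\end{proof}

\section{The Streaming Algorithm}\label{sec_stream}

Put $\lambda=\omega-1$ on the standard word RAM and $\lambda=\omega/2$ on the \WRMM{}.
In both cases $\lambda\ge1$, and our goal is to apply a batch in time $w^{\lambda+o(1)}$.
We use two lemmas.

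\newcommand{\lemhash}{
	There is a map $g:[n]\to\F_2^d$ with $d=O(w)$, computable in $\tO(1)$ time, under which any $c$ distinct indices have linearly independent images.
}
\begin{lemma}\label{lem_hash}
	\lemhash
\end{lemma}

\newcommand{\lemmv}{
	Let $X$ be a $0/1$ matrix with $O(w)$ rows and columns, with each row given as a bit string, and let $y_i$ be a nonnegative $O(w)$-bit integer for each column $i$.
	The values $\sum_i X_{ji}\,y_i$ and $\bigoplus_i X_{ji}\,y_i$ can be computed for all rows $j$ in time $w^{\lambda+o(1)}$ and $O(w)$ words.
}
\begin{lemma}\label{lem_mv}
	\lemmv
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
	Store independent uniformly random matrices $S_1,\dots,S_{\log k}\in\F_2^{T\times d}$, and let bit $\ell$ of the bucket $h_j(u)$ be entry $j$ of $S_\ell\, g(u)$.
	The inner products of a uniformly random vector with linearly independent vectors are independent uniform bits.
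	So each $h_j$ is $c$-wise independent by Lemma~\ref{lem_hash}, and the $h_j$ are independent because they use different rows.
	Should the query algorithm need a single value $h_j(u)$, it can compute it in $\tO(1)$ time, as in~\cite{AY20}.

	The counters are bounded by $\mathrm{poly}(n)$, so we may keep them modulo $2^L$ for some $L=O(w)$ and treat each $\Delta$ as a nonnegative $L$-bit integer.
	We apply a batch $(u_1,\Delta_1),\dots,(u_w,\Delta_w)$ in three steps.
	\begin{enumerate}
		\item Compute $g(u_1),\dots,g(u_w)$.
		Transpose this $w\times d$ bit matrix, one $w\times w$ block at a time, by Proposition~\ref{prop_transpose}.
		This gives words $y_1,\dots,y_d$, where $y_p$ lists coordinate $p$ of $g(u_1),\dots,g(u_w)$.
		\item For each $\ell$, use Lemma~\ref{lem_mv} to compute the words $H_{\ell,j}=\bigoplus_p (S_\ell)_{jp}\,y_p$ for all $j$.
		The word $H_{\ell,j}$ lists bit $\ell$ of $h_j(u_1),\dots,h_j(u_w)$.
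		\item For each bucket $b$ in turn, form the $T\times w$ matrix $E$ with $E_{ji}=1$ exactly when $h_j(u_i)=b$.
		Its row $j$ is the AND over $\ell$ of $H_{\ell,j}$ or its complement, according to bit $\ell$ of $b$.
		Use Lemma~\ref{lem_mv} to add $\sum_i E_{ji}\,\Delta_i$ to $C_{j,b}$ for all $j$.
	\end{enumerate}
	We make $k+\log k$ calls to Lemma~\ref{lem_mv}, and the remaining work is $\tO(kw)$.
	Since $k=w^{o(1)}$, the total time is $w^{\lambda+o(1)}$.
	The counters, the seeds, the words $H_{\ell,j}$ and the workspace take $O(kw)$ words.
	Proposition~\ref{prop_batch} now gives update time $w^{\lambda-1+o(1)}$ and extra query time $w^{\lambda+o(1)}$.
\end{proof}

The next theorem, proved in Section~\ref{sec_mm}, fixes the field width $f$ for the rest of this section and supplies the products needed for Lemma~\ref{lem_mv}.

\newcommand{\thmmm}{
	There is a factorization $w=mf$ with $3\log w\le f\le\tO(1)$ for which the following holds.
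	Two $m\times m$ matrices with $0/1$ entries, stored with one row per word and one entry per $f$-bit field, can be multiplied over $\Z$ in time $w^{\lambda+o(1)}$ and $O(w)$ words, with the output in the same format.
}
\begin{theorem}\label{thm_mm}
	\thmmm
\end{theorem}

\subsection{The Hash Family}

We use the classical Vandermonde construction (see~\cite{ABI86,AY20}), but over $\F_2[z]$ rather than a finite field.
The way we multiply polynomials is folklore, and is used for instance in~\cite{Por}.

\begin{restate}[Lemma~\ref{lem_hash}]
	\lemhash
\end{restate}
\begin{proof}
	Read the bits of $u$ as the coefficients of a polynomial $u(z)\in\F_2[z]$.
	Let $g(u)$ list the coefficients of $1,u(z),\dots,u(z)^{c-1}$, each padded to a common length $O(w)$.
	For distinct $u_1,\dots,u_c$, the Vandermonde determinant $\prod_{i<j}(u_j(z)-u_i(z))$ is nonzero in $\F_2[z]$.
	Hence $g(u_1),\dots,g(u_c)$ satisfy no nontrivial linear relation over $\F_2$.

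	It remains to multiply two polynomials given as $O(w)$-bit strings $x$ and $y$.
	Field $t$ of the integer $x^{(a)}y^{(b)}$ counts the pairs $(t_1,t_2)$ with $t_1+t_2=t$ such that bit $a+ft_1$ of $x$ and bit $b+ft_2$ of $y$ are both $1$.
	Indeed, each such count is $O(w)<2^f$, so no field overflows.
	The product in $\F_2[z]$ is therefore
	\[
		\bigoplus_{a,b<f}2^{a+b}\bigl((x^{(a)}y^{(b)})\wedge\mu\bigr),
	\]
	which takes $\tO(1)$ operations.
\end{proof}

\subsection{Multiplying a Bit Matrix by a Vector}

\begin{restate}[Lemma~\ref{lem_mv}]
	\lemmv
\end{restate}
\begin{proof}
	After padding with zeros, cut $X$ into $O(1)$ blocks and each $y_i$ into $O(1)$ words.
	It thus suffices to treat a $w\times w$ matrix with rows $x_0,\dots,x_{w-1}$ and single words $y_0,\dots,y_{w-1}$.
	Divide the rows of $X$ into $f$ groups of $m$.

	Fix a group $J$ and $a,b<f$.
	By Theorem~\ref{thm_mm}, multiply the matrix with rows $x_j^{(a)}$, $j\in J$, by the matrix with rows $y_{a+ft}^{(b)}$, $0\le t<m$.
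	Both are already in the required format.
	The entries of the product are at most $m<2^f$, so its row $j$, read as an integer, is
	\[
		z_{j,a,b}=\sum_{t<m}X_{j,a+ft}\;y_{a+ft}^{(b)} .
	\]
	Each column index equals $a+ft$ for exactly one pair $(a,t)$, and $y_i=\sum_b 2^b y_i^{(b)}$.
	Hence
	\[
		\sum_i X_{ji}\,y_i=\sum_{a,b<f}2^b z_{j,a,b}
		\qquad\text{and}\qquad
		\bigoplus_i X_{ji}\,y_i=\bigoplus_{a,b<f}2^b(z_{j,a,b}\wedge\mu).
	\]
	There are $f^3=\tO(1)$ products in all.
	We accumulate each into the output before starting the next, so the space is $O(w)$ words.
\end{proof}

\section{Matrix Multiplication with Full Words}\label{sec_mm}

\subsection{Bilinear Identities}

A \emph{scheme} consists of a power of two $q\ge2$, a multiple $r\ge q^2$ of $q$, a positive integer $D$, and integers $\alpha_{\rho ij},\beta_{\rho ij},\gamma_{\rho ij}$ such that $q\times q$ matrices $A,B$ of indeterminates satisfy
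\begin{equation}\label{eq_scheme}
	D\cdot(AB)_{ab}=\sum_{\rho=1}^{r}\gamma_{\rho ab}
	\Bigl(\sum_{i,j}\alpha_{\rho ij}A_{ij}\Bigr)\Bigl(\sum_{i,j}\beta_{\rho ij}B_{ij}\Bigr)
	\qquad(0\le a,b<q).
\end{equation}
By bilinearity, \eqref{eq_scheme} remains true when the entries are square blocks over any ring.
We call $\tau=\log_q r$ the exponent of the scheme.

\begin{proposition}[{\cite[Proposition~15.1]{BCS97}}]\label{prop_rank}
	For every $\eps>0$ and all large enough $q$, the product of two $q\times q$ matrices has a bilinear identity with rational coefficients and at most $q^{\omega+\eps}$ products.
\end{proposition}

Clearing denominators and adding zero terms gives schemes with $\tau$ arbitrarily close to $\omega$.
Among the schemes in which $q$, $r$, $D$ and all coefficients are at most $\log\log w$ in absolute value, fix one of least exponent.\footnote{There are only $w^{o(1)}$ candidates, so it can be found by exhaustive search at initialization.}
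Every fixed scheme qualifies once $w$ is large, so $\tau\le\omega+o(1)$.

Let $m$ be the largest power of $q^2$ not exceeding $w/(3\log w)$, and let $f=w/m$.
Then $3\log w\le f<3q^2\log w=\tO(1)$.
We compute in $\Z_P=\Z/P\Z$, where $P=Dm+1\le w$.
In this ring $D$ has the inverse $-m$.
Since $P>m$, a product of two $m\times m$ matrices with $0/1$ entries is the same over $\Z_P$ as over $\Z$.

\subsection{The Recursion}

\begin{restate}[Theorem~\ref{thm_mm}]
	\thmmm
\end{restate}

\begin{proof}
For a power $s\le m$ of $q$, an \emph{$s$-strip} is an $s\times m$ matrix over $\Z_P$, stored with one row per word.
We view it as $m/s$ matrices of size $s\times s$ lying side by side, in \emph{slots} numbered from $0$.
For two $s$-strips, $X\star Y$ denotes the $s$-strip of their slot-by-slot products.
The theorem asks for $X\star Y$ when $s=m$.
We compute it recursively, stopping at size $s_0=1$ on the standard word RAM and at size $s_0=\sqrt m$ on the \WRMM{}.

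\paragraph{Splitting and merging.}
Let $s>s_0$.
To \emph{split} an $(s/q)$-strip $W$ is to form the $(s/q)$-strips $W_0,\dots,W_{q-1}$ in which slot $iq$ of $W_b$ holds slot $iq+b$ of $W$, and all slots not divisible by $q$ are zero.
To \emph{merge} $q$ strips of this kind is the inverse operation.
Each takes $O(q)$ shifts, masks and ORs per row.
Two properties are immediate from the definition.
\begin{itemize}
	\item[(i)] Cut an $s$-strip $X$ into $q$ bands of $s/q$ consecutive rows, and split band $a$ into $X_{a,0},\dots,X_{a,q-1}$.
	Then slot $iq$ of $X_{ab}$ holds block $(a,b)$ of the matrix in slot $i$ of $X$.
	\item[(ii)] If $U$ is the merge of $U_0,\dots,U_{q-1}$ and $V$ is the merge of $V_0,\dots,V_{q-1}$, then $U\star V$ splits into $U_0\star V_0,\dots,U_{q-1}\star V_{q-1}$.
\end{itemize}

\paragraph{The recursive step.}
Given $s$-strips $X$ and $Y$ with $s>s_0$, do the following.
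\begin{center}
\fbox{\parbox{0.92\textwidth}{
\begin{enumerate}
	\item Split the bands of $X$ and $Y$ into strips $X_{ij}$ and $Y_{ij}$, as in (i).
	\item For $\rho=1,\dots,r$, form $U_\rho=\sum_{i,j}\alpha_{\rho ij}X_{ij}$ and $V_\rho=\sum_{i,j}\beta_{\rho ij}Y_{ij}$.
	\item Divide the indices $\rho$ into $r/q$ groups of $q$.
	For each group, merge its strips $U_\rho$, merge its strips $V_\rho$, multiply the two results by \emph{one} recursive call, and split the product.
	By (ii), this yields every $U_\rho\star V_\rho$.
	\item Form $Z_{ab}=D^{-1}\sum_\rho\gamma_{\rho ab}\,(U_\rho\star V_\rho)$.
	Output the $s$-strip whose band $a$ is the merge of $Z_{a,0},\dots,Z_{a,q-1}$.
\end{enumerate}
}}
\end{center}
By (i) and \eqref{eq_scheme}, slot $iq$ of $Z_{ab}$ holds block $(a,b)$ of the product of the matrices in slot $i$ of $X$ and $Y$.
So the output is $X\star Y$.
By Proposition~\ref{prop_fields}, the work outside the recursive calls is $\tO(s)$.

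\paragraph{The base case.}
It also takes $\tO(s_0)$ time.
For $s_0=1$, the product $X\star Y$ is the fieldwise product of two words, given by Proposition~\ref{prop_fields}.
For $s_0=\sqrt m$, a strip has $s_0$ words and $s_0$ slots, and segment $i$ of word $j$ is row $j$ of the matrix in slot $i$.
After one transposition (Proposition~\ref{prop_transpose}), word $i$ holds that whole matrix.
Transpose $X$ and $Y$, and multiply corresponding words with the matrix instruction.
The resulting entries are less than $s_0P^2\le w^3\le 2^f$, so they fit in their fields.
Reduce them modulo $P$ and transpose back.

\paragraph{Time and space.}
At depth $i$ there are $(r/q)^i$ calls, and each does $\tO(m/q^i)$ work of its own.
Since $r\ge q^2$, the resulting bound is largest at the last of the $O(\log w)$ levels, where there are $(m/s_0)^{\tau-1}$ calls.
The total time is therefore
\[
	\tO\bigl(s_0\,(m/s_0)^{\tau-1}\bigr)=
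	\begin{cases}
		\tO(m^{\tau-1})&\text{if } s_0=1,\\
		\tO(m^{\tau/2})&\text{if } s_0=\sqrt m,
	\end{cases}
\]
which is at most $w^{\lambda+o(1)}$ in both models.
A call of size $s$ stores $O(rs)$ words, and the sizes of the active calls decrease geometrically.
The space is thus $O(rm)+\tO(1)$ words, including the scheme and the scratch space of Proposition~\ref{prop_fields}.
This is $O(w)$, because $r\le\log\log w$ and $m\le w/\log w$.
\end{proof}

\end{document}
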